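\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,lmodern,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathscr G}
\newcommand{\cl}{\mathscr C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\An}[1]{\|#1\|_{\mathrm A}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the effective\\ Chebotarev--Sato--Tate theorem\\ for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

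\begin{document}
\maketitle

\begin{abstract}
Amri recently proved a uniform effective Chebotarev--Sato--Tate theorem for abelian varieties with connected Sato--Tate group, assuming the Mumford--Tate conjecture and the Riemann hypothesis for the associated motivic $L$-functions. We give a short proof of this theorem, with the same error term and the same uniformity in the region and in the Galois extension. The required majorants are obtained by averaging an indicator function twice over a ball and once against a polynomial in the trace. Their coefficients are bounded by factoring a difference of two squares. Neither spectral theory on manifolds nor highest weight theory is needed. The variant for prime-dependent regions follows as well.
\end{abstract}

\section{Introduction}

An equidistribution theorem for primes becomes effective once two things are known. The first is a bound for character sums over primes, which the Riemann hypothesis supplies. The second is an economical approximation of the indicator function of a region by characters. In the Chebotarev density theorem \cite{LO,MMS} the group is finite, and no approximation is necessary. In the Sato--Tate problem the group is a compact Lie group, and the quality of the approximation decides the exponent in the error term.

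Murty \cite{Murty} treated elliptic curves without complex multiplication, and Bucur and Kedlaya \cite{BK} placed his argument in a motivic setting. Bucur, Fit\'e and Kedlaya \cite{BFK} treated abelian varieties with connected Sato--Tate group $G$ by working on a maximal torus. If $G$ has rank $r$ and $s$ positive roots, they count primes of norm at most $x$ with normalized trace in an interval, with an error of size $x^{1-1/(2r+2s)}$ up to logarithms. El Kaouni \cite{EK} obtains the same exponent for more general motives and for regions whose boundary has codimension one. For boxes in a maximal torus, see also the Erd\H{o}s--Tur\'an inequality of Fu, Lau and Xi \cite{FLX}.

Amri \cite[Theorems 4.1--4.3]{Amri} lowered the exponent to $1-1/(d+1)$, where $d=r+2s=\dim G$. His theorem covers all conjugation-invariant regions whose boundary has finite upper Minkowski content, and it allows a Chebotarev condition in a varying Galois extension. The approximation step of his proof has four ingredients: the majorants of Colzani, Gigante and Travaglini on compact Riemannian manifolds \cite{CGT}, H\"ormander's estimate for the spectral function \cite{Hormander}, a passage from eigenfunctions of the Laplacian to characters, and a bound for motivic weights in terms of highest weights.

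Our purpose is to prove Amri's theorem (see Theorem \ref{main}) without any of these. We use only the orthogonality relations, the order of magnitude of the volume of a ball, and two observations.

First, the cost of a test function is its norm in the Fourier algebra, and for a convolution this is at most the product of two $L^2$ norms. Let $k_t$ be the normalized indicator function of the ball of radius $t$. For a region $U$ we have
$$
\one_U*k_t*k_t-\one_U*k_{2t}*k_{2t}=\bigl(\one_U*(k_t-k_{2t})\bigr)*(k_t+k_{2t}),
$$
and the first factor on the right vanishes away from the boundary. Summing over dyadic $t$ gives exactly the bound required (Lemma \ref{smooth}).

Second, the motivic weight of a character enters the character sum only through its logarithm, so a very wasteful truncation is enough. We convolve with a high power of a shifted trace. This does not increase the norm, and it leaves only constituents of tensor powers of known order, whose weights are bounded by definition (Lemma \ref{kernel}).

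The individual devices are classical. Smoothing by repeated averages goes back to Vinogradov and is used on the torus in \cite{BFK}. The Fourier algebra and its convolution inequality are found in Eymard \cite{Eymard}, and the role of its norm in the Chebotarev theorem was brought out by Bella\"iche \cite{Bellaiche}. Applying the Cauchy--Schwarz inequality one dyadic scale at a time is Bernstein's argument for absolute convergence \cite[\S I.6]{Katznelson}, which Amri applies to bands of eigenvalues. The polynomial kernel is the analogue of de la Vall\'ee Poussin's kernel $(1+\cos\theta)^n$. Our contribution is to combine these into a direct construction of the majorants. The arithmetic input remains Murty's estimate, whose twisted form we deduce from standard results.

Section \ref{approx} constructs the majorants and minorants. Section \ref{frame} recalls the hypotheses and bounds the character sums. Section \ref{appl} proves the theorem and its version for prime-dependent regions.

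\paragraph{Notation and terminology.}
Throughout, $G$ is a closed connected subgroup of $\mathrm{USp}(2g)$ of dimension $d\ge1$, with Haar probability measure $\mu$ and a fixed bi-invariant Riemannian metric. We write $|u|=\dist(u,I)$ and $B_t=\{u:|u|<t\}$. For $E\subseteq G$ we put $E^{(t)}=\{y:\dist(y,E)<t\}$, which is empty if $E$ is. The standard representation $V$ of $G$ is faithful and self-dual, so every irreducible character $\chi$ occurs in some $V^{\otimes w}$. We denote the least such $w\ge0$ by $w_\chi$, and the degree of $\chi$ by $d_\chi$.

Let $0\le q\le d-1$ be an integer. A set $\Omega\subseteq G$ is \emph{$q$-admissible} if it is measurable and conjugation-invariant, and
$$
C_{\partial\Omega}:=\max\Bigl\{1,\ \sup_{0<t\le1}\frac{\mu((\partial\Omega)^{(t)})}{t^{d-q}}\Bigr\}<\infty .
$$
The last condition says precisely that $\partial\Omega$ has finite upper $q$-dimensional Minkowski content. Since $\mu(G)=1$, it gives
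\begin{equation}\label{tube}
\mu((\partial\Omega)^{(t)})\le C_{\partial\Omega}\,t^{d-q}\qquad\text{for all }t>0.
\end{equation}
As in \cite{Amri}, we set
$$
\kappa=\frac{2(d-q)}{2d-q},\qquad
\Psi_q(T)=\begin{cases}T^{q/2}&\text{if }q>0,\\ 1+\log T&\text{if }q=0.\end{cases}
$$
The number of primes of a number field $F$ of norm at most $x$ is $\pi_F(x)$. Implied constants depend at most on $G\subseteq\mathrm{USp}(2g)$, its metric, and $F$.

\section{Preliminary approximation results}\label{approx}

We first smooth the indicator function of a region, and then truncate its character expansion.

\subsection{Averaging over balls}

For a class function $f\in L^2(G)$, put
$$
\hat f(\chi)=\int_Gf\,\overline\chi\dd\mu,\qquad \An f=\sum_\chi d_\chi|\hat f(\chi)|,
$$
where $\chi$ runs over the irreducible characters. Convolution, defined by $(f*h)(y)=\int_G f(yu^{-1})h(u)\dd\mu(u)$, is commutative on class functions, and Schur orthogonality gives $\widehat{f*h}(\chi)=\hat f(\chi)\hat h(\chi)/d_\chi$. Hence
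\begin{equation}\label{conv}
\An{f*h}\le\|f\|_2\|h\|_2\qquad\text{and}\qquad\An{f*h}\le\An f\|h\|_1 .
\end{equation}
The first bound follows from the inequalities of Cauchy--Schwarz and Bessel, and the second from $|\chi|\le d_\chi$. Note also that if $h$ vanishes outside $B_t$, then $(f*h)(y)$ depends only on the values of $f$ on the ball $yB_t$ with center $y$.

\begin{lem}\label{smooth}
Let $\Omega$ be $q$-admissible and let $0<\delta\le1$. There is a class function $f\colon G\to[0,1]$, equal to $1$ on $\Omega^{(\delta)}$, such that
$$
\int_Gf\dd\mu\le\mu(\Omega)+C_{\partial\Omega}(3\delta)^{d-q}
\qquad\text{and}\qquad
\An f\ll C_{\partial\Omega}^{1/2}\,\Psi_q(1/\delta).
$$
\end{lem}

\begin{proof}
Put
$$
U=\Omega^{(3\delta)},\qquad k_t=\frac{\one_{B_t}}{\mu(B_t)},\qquad f_t=\one_U*k_t*k_t .
$$
Since the metric is bi-invariant, $\one_U$, $k_t$ and $f_t$ are class functions. Moreover, $\|k_t\|_2=\mu(B_t)^{-1/2}\ll t^{-d/2}$ for $0<t\le2$. We take $f=f_\delta$. It has values in $[0,1]$, equals $1$ on $\Omega^{(\delta)}$, and has integral $\mu(U)$.

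Balls are connected, so a ball that misses $\partial\Omega$ is either contained in $\Omega$ or disjoint from it. In particular $U\setminus\Omega\subseteq(\partial\Omega)^{(3\delta)}$, and \eqref{tube} gives the bound for the integral.

Now let $\delta\le t<1$ and put $h_t=\one_U*(k_t-k_{2t})$, so that $|h_t|\le1$. By commutativity,
$$
f_t-f_{2t}=h_t*(k_t+k_{2t}).
$$
If $y\notin(\partial\Omega)^{(5t)}$, then $yB_{5t}$ is contained in $\Omega$ or disjoint from it. As $3\delta\le3t$, the ball $yB_{2t}$ is then contained in $U$ or disjoint from it, so $h_t(y)=0$. Thus \eqref{conv} and \eqref{tube} give
$$
\An{f_t-f_{2t}}\le\mu\bigl((\partial\Omega)^{(5t)}\bigr)^{1/2}\,\|k_t+k_{2t}\|_2
\ll C_{\partial\Omega}^{1/2}\,t^{(d-q)/2}\,t^{-d/2}=C_{\partial\Omega}^{1/2}\,t^{-q/2}.
$$
Let $J\ge0$ be the integer for which $\tau=2^J\delta$ lies in $[1,2)$. By \eqref{conv} we have $\An{f_\tau}\le\|\one_U*k_\tau\|_2\|k_\tau\|_2\ll1$. Telescoping, we obtain
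$$
\An{f_\delta}\ll1+C_{\partial\Omega}^{1/2}\sum_{0\le j<J}(2^j\delta)^{-q/2}\ll C_{\partial\Omega}^{1/2}\,\Psi_q(1/\delta),
$$
as required.
\end{proof}

\subsection{Truncation by powers of the trace}

\begin{lem}\label{kernel}
Let $0<\delta\le1$. There is a finite linear combination $P\ge0$ of irreducible characters with $w_\chi\le2\delta^{-3}$ such that
$$
\int_GP\dd\mu=1\qquad\text{and}\qquad\eta:=\int_{G\setminus B_\delta}P\dd\mu\ll\delta^d .
$$
\end{lem}

\begin{proof}
The function $\varphi(u)=(2g+\tr u)/(4g)$ takes values in $[0,1]$. Put $n=\lceil\delta^{-3}\rceil$ and $P=\varphi^n/\int_G\varphi^n\dd\mu$. Since $(\tr)^j$ is the character of $V^{\otimes j}$, only characters with $w_\chi\le n\le2\delta^{-3}$ occur in $P$.

In terms of the Hilbert--Schmidt norm, $1-\varphi(u)=\|u-I\|^2/(8g)$. As $G$ is a compact submanifold of the space of matrices, $\|u-I\|\asymp|u|$. So there is a constant $0<c<1/2$ such that
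$$
2c|u|^2\le1-\varphi(u)\le|u|^2/c\qquad(u\in G).
$$
Consequently $\varphi\le1-2c\delta^2\le(1-c\delta^2)^2$ outside $B_\delta$, while $\varphi\ge1-c\delta^2$ on $B_{c\delta}$. It follows that
$$
\eta\le\frac{(1-c\delta^2)^{2n}}{(1-c\delta^2)^n\,\mu(B_{c\delta})}\ll\delta^{-d}e^{-c/\delta}\ll\delta^d,
$$
which proves the lemma.
\end{proof}

The next statement replaces Theorem 2.1 and Propositions 2.1, 2.2 and 3.2 of \cite{Amri} in the proof of the main theorem.

\begin{pro}\label{majorants}
Let $\Omega$ be $q$-admissible and let $T\ge1$. There are real-valued finite linear combinations $Q^\pm$ of irreducible characters with $w_\chi\le2T^3$ such that
\begin{enumerate}[label=(\roman*)]
\item $Q^-\le\one_\Omega\le Q^+$ everywhere on $G$;
\item $\bigl|\int_GQ^\pm\dd\mu-\mu(\Omega)\bigr|\ll C_{\partial\Omega}/T^{d-q}$;
\item $\An{Q^\pm}\ll C_{\partial\Omega}^{1/2}\,\Psi_q(T)$.
\end{enumerate}
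\end{pro}

\begin{proof}
Take $f$, $P$ and $\eta$ from the two lemmas with $\delta=1/T$, and put
$$
Q^+=f*P+\eta .
$$
This is a linear combination of the trivial character and the characters occurring in $P$, and it is nonnegative. If $y\in\Omega$, then $f=1$ on $yB_\delta$, so $(f*P)(y)\ge1-\eta$. Hence $Q^+\ge\one_\Omega$. Its integral is therefore at least $\mu(\Omega)$, and it equals $\int_G f\dd\mu+\eta$, which gives (ii). By \eqref{conv} we have $\An{Q^+}\le\An f+1$, which gives (iii).

The complement of $\Omega$ has the same boundary as $\Omega$. Subtracting its majorant from $1$ gives $Q^-$.
\end{proof}

\section{Conjectural framework}\label{frame}

We work in the setting of \cite[\S2]{BFK} and \cite[\S3]{Amri}. Let $F$ be a number field of degree $n_F$ and absolute discriminant $D_F$. Let $\A/F$ be an abelian variety of dimension $g$ and absolute conductor $N$, and let $K/F$ be a finite Galois extension with group $\G$. Put
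$$
M(K/F)=2\,|\G|\,D_F^{1/n_F}\prod_pp,\qquad \cQ=\cQ_{\A,K}=N\cdot M(K/F),
$$
where $p$ runs over the rational primes lying below a prime of $F$ that ramifies in $K$.

\subsection{The Chebotarev--Sato--Tate group}

Fix a prime $\ell$ and an isomorphism $\overline\Q_\ell\cong\mathbb C$. Intersect $\mathrm{Sp}_{2g}$ with the Zariski closure of the Galois image on the Tate module $V_\ell(\A)$. The Sato--Tate group $G=\mathrm{ST}_F(\A)\subseteq\mathrm{USp}(2g)$ is a maximal compact subgroup of the complex points of this intersection \cite[Chapter 8]{Serre}. From now on we assume, as in \cite{Amri}, that $G$ is connected and that $\A$ satisfies the Mumford--Tate conjecture. The latter serves only to make $G$ independent of the choices \cite{CC}. The Chebotarev--Sato--Tate group is $G\times\G$.

Let $S$ consist of the primes of $F$ that are bad for $\A$, ramify in $K$, or divide $\ell$. The definition of $\cQ$ shows that
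\begin{equation}\label{sizeS}
|S|\ll\log\cQ .
\end{equation}
Each $\p\notin S$ has a normalized Frobenius class $\tilde g_\p$ in $G$ and a Frobenius class $\sigma_\p$ in $\G$. Sums and counts involving these classes are restricted to $\p\notin S$.

\subsection{Motivic $L$-functions}

Let $\chi$ and $\xi$ be irreducible characters of $G$ and $\G$. The first determines a constituent $V_{\chi,\ell}$ of $V_\ell(\A)^{\otimes w_\chi}$ over $\overline\Q_\ell$, and the second an Artin representation $V_{\xi,\ell}$. The normalized $L$-function of $V_{\chi,\ell}\otimes V_{\xi,\ell}$ has the form
$$
L(\chi\otimes\xi,s)=\prod_\p\prod_{j=1}^{d_\chi d_\xi}(1-\alpha_{\p,j}N\p^{-s})^{-1},\qquad|\alpha_{\p,j}|\le1,
$$
with $\sum_j\alpha_{\p,j}=\chi(\tilde g_\p)\xi(\sigma_\p)$ for $\p\notin S$. As usual, local data at $\p$ are computed with $\p\nmid\ell$. Realizing $\chi$ in a different tensor power changes $V_{\chi,\ell}$ by a Tate twist, which the normalization removes, so our minimal choice of $w_\chi$ does not affect the $L$-function.

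Let $N_{\chi,\xi}$ and $N_\xi$ be the norms of the conductors of $V_{\chi,\ell}\otimes V_{\xi,\ell}$ and $V_{\xi,\ell}$. Put $m=n_Fd_\chi d_\xi$ and $B=D_F^{d_\chi d_\xi}N_{\chi,\xi}$. The completed $L$-function is
$$
\Lambda(\chi\otimes\xi,s)=B^{s/2}L(\chi\otimes\xi,s)\prod_{j=1}^m\Gamma_\R(s+\nu_j),\qquad0\le\nu_j\le1+\frac{w_\chi}2,
$$
where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The following is the hypothesis \cite[Conjecture 3.4]{Amri}, which we need only for nontrivial characters.

\begin{conjecture}\label{GRH}
For every nontrivial irreducible character $\chi\otimes\xi$ of $G\times\G$, the function $\Lambda(\chi\otimes\xi,s)$ is entire of order $1$, equals $\Lambda(\overline\chi\otimes\overline\xi,1-s)$ times a constant of modulus $1$, and has all its zeros on the line $\Re(s)=1/2$.
\end{conjecture}

We quote three standard results.
\begin{enumerate}[label=(\alph*)]
\item \cite[Theorem 1]{Ulmer} The conductor exponent of an $\ell$-adic representation $W$ at $\p\nmid\ell$ is $\int_{-1}^\infty\codim W^{H^v}\dd v$, where the $H^v$ are the ramification groups at $\p$ in the upper numbering.
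\item \cite[Proposition 2.5]{MMS} We have $\log N_\xi\ll n_Fd_\xi\log M(K/F)$, with an absolute constant.
\item \cite[Theorem 5.15]{IK} Let $L(s)$ be an $L$-function of degree $m$ over $\Q$ in the sense of \cite[\S5.1]{IK}, with conductor $B$, gamma parameters $\nu_j$, and local roots of modulus at most $1$. Suppose that it has no pole at $s=1$ and satisfies the Riemann hypothesis. If $-L'/L(s)=\sum a(n)n^{-s}$, then for $t\ge2$, with an absolute constant,
$$
\sum_{n\le t}a(n)\ll t^{1/2}(\log t)\log\Bigl(t^mB\prod_{j=1}^m(|\nu_j|+3)\Bigr).
$$
\end{enumerate}
They give Murty's estimate \cite[Proposition 4.1]{Murty} in the twisted form stated in \cite[Proposition 3.1]{Amri}. We include the routine deduction. The conductor bound in it is a variant of \cite[Lemma 3.1]{Amri}.

\begin{pro}\label{sums}
Assume Conjecture \ref{GRH}. For $\chi\otimes\xi$ nontrivial and $x\ge2$,
$$
\sum_{N\p\le x}\chi(\tilde g_\p)\xi(\sigma_\p)\ll d_\chi d_\xi\,x^{1/2}\log\bigl(\cQ(x+w_\chi)\bigr).
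$$
\end{pro}

\begin{proof}
Every subgroup $H$ of the absolute Galois group of $F$ satisfies
$$
\codim(V_{\chi,\ell}\otimes V_{\xi,\ell})^H\le d_\chi d_\xi\codim V_\ell(\A)^H+d_\chi\codim V_{\xi,\ell}^H .
$$
Indeed, if $H$ acts trivially on $V_\ell(\A)$, then it acts trivially on $V_{\chi,\ell}$ and equality holds. Otherwise the right side is at least $d_\chi d_\xi$. By (a), we get $N_{\chi,\xi}\le N^{d_\chi d_\xi}N_\xi^{d_\chi}$, and then (b) gives $\log B\ll d_\chi d_\xi\log\cQ$.

Apply (c) to $L(\chi\otimes\xi,s)$, viewed as an Euler product of degree $m$ over $\Q$. Discard the terms coming from $S$ and from higher powers of prime ideals. These involve at most $|S|+n_Ft^{1/2}$ primes of $F$, each of which contributes at most $d_\chi d_\xi\log t$ in total. By \eqref{sizeS}, we are left with
$$
\theta(t):=\sum_{N\p\le t}\chi(\tilde g_\p)\xi(\sigma_\p)\log N\p\ll d_\chi d_\xi\,t^{1/2}(\log t)\log\bigl(\cQ(t+w_\chi)\bigr).
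$$
The sum in the statement equals $\theta(x)/\log x+\int_2^x\theta(t)\,t^{-1}(\log t)^{-2}\dd t$, and the bound follows.
\end{proof}

\section{Arithmetic applications}\label{appl}

We keep the setting of Section \ref{frame}. Let $\cl\subseteq\G$ be nonempty and conjugation-invariant, and put $\gamma=|\cl|/|\G|$. Write $\one_\cl=\sum_\xi b_\xi\xi$, so that the trivial character has coefficient $\gamma$. The norm $\An{\one_\cl}=\sum_\xi d_\xi|b_\xi|$ is denoted by $\mathscr A_\G(\cl)$ in \cite{Amri}. Since $\sum d_\xi^2=|\G|$ and $\sum|b_\xi|^2=\gamma$, we have
\begin{equation}\label{finite}
\gamma\le\An{\one_\cl}\le|\cl|^{1/2}.
\end{equation}

\subsection{Effective Chebotarev--Sato--Tate distribution}

\begin{thm}[{Amri \cite[Theorems 4.2 and 4.3]{Amri}}]\label{main}
Let $\A/F$ be an abelian variety that satisfies the Mumford--Tate conjecture and has connected Sato--Tate group $G$ of dimension $d$. Let $K/F$ and $\cl$ be as above, and assume Conjecture \ref{GRH}. For a $q$-admissible set $\Omega\subseteq G$ and $x\ge3$, put
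$$
E(x)=\#\{N\p\le x:\tilde g_\p\in\Omega,\ \sigma_\p\in\cl\}-\frac{|\cl|}{|\G|}\,\mu(\Omega)\,\pi_F(x).
$$
\begin{enumerate}[label=(\roman*)]
\item For every $T\ge1$,
$$
E(x)\ll\frac{|\cl|}{|\G|}\,\frac x{\log x}\,\frac{C_{\partial\Omega}}{T^{d-q}}
+C_{\partial\Omega}^{1/2}\,\An{\one_\cl}\,\Psi_q(T)\,x^{1/2}\log\bigl(\cQ(x+T)\bigr).
$$
\item If $q>0$ and
$$
Y:=\frac{|\cl|^{1/2}x^{1/2}}{|\G|(\log\cQ x)\log x}\ge1,
$$
then
$$
E(x)\ll C_{\partial\Omega}\,\frac{|\cl|^{1-\kappa/2}}{|\G|^{1-\kappa}}\,\frac{x^{1-\kappa/2}(\log\cQ x)^\kappa}{(\log x)^{1-\kappa}} .
$$
\end{enumerate}
The implied constants depend only on $G\subseteq\mathrm{USp}(2g)$, its metric, and $F$.
\end{thm}

\begin{proof}
For later use we work with a range $y<N\p\le x$, where $0\le y<x$. Let $\mathcal P$ be the set of primes outside $S$ in this range. With $Q^\pm$ as in Proposition \ref{majorants}, the sum $\sum_{\p\in\mathcal P}\one_\Omega(\tilde g_\p)\one_\cl(\sigma_\p)$ lies between the two quantities
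$$
\sum_{\p\in\mathcal P}Q^\pm(\tilde g_\p)\one_\cl(\sigma_\p)
=\sum_{\chi,\xi}\widehat{Q^\pm}(\chi)\,b_\xi\sum_{\p\in\mathcal P}\chi(\tilde g_\p)\xi(\sigma_\p).
$$
The trivial pair contributes $\gamma|\mathcal P|\int_GQ^\pm\dd\mu$. By Proposition \ref{sums}, the other pairs together contribute
$$
O\Bigl(\An{Q^\pm}\,\An{\one_\cl}\,x^{1/2}\log\bigl(\cQ(x+2T^3)\bigr)\Bigr).
$$
Since $x+2T^3\le2(x+T)^3$, parts (ii) and (iii) of Proposition \ref{majorants} give
\begin{multline}\label{basic}
\sum_{\p\in\mathcal P}\bigl(\one_\Omega(\tilde g_\p)\one_\cl(\sigma_\p)-\gamma\mu(\Omega)\bigr)\\
\ll\gamma|\mathcal P|\frac{C_{\partial\Omega}}{T^{d-q}}
+C_{\partial\Omega}^{1/2}\,\An{\one_\cl}\,\Psi_q(T)\,x^{1/2}\log\bigl(\cQ(x+T)\bigr).
\end{multline}
Take $y=0$. Then $|\mathcal P|\le\pi_F(x)\ll x/\log x$, and the left side differs from $E(x)$ by at most $\gamma|S|$. By \eqref{sizeS} and \eqref{finite}, this difference is absorbed by the last term. This proves (i).

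For (ii), take $T=Y^{2/(2d-q)}$. Then $1\le T\le Y\le x$, and
$$
T^{d-q}=Y^\kappa,\qquad T^{q/2}=Y^{1-\kappa},\qquad|\cl|^{1/2}x^{1/2}\log\cQ x=\frac{\gamma x}{Y\log x}.
$$
By \eqref{finite}, both terms in (i) are $O(C_{\partial\Omega}\,\gamma\,Y^{-\kappa}x/\log x)$, which is the stated bound.
\end{proof}

\begin{rem}
The constants do not depend on $\Omega$, $K$ or $\cl$. Part (i) therefore holds uniformly over families of extensions and over families of regions with $C_{\partial\Omega}$ bounded, which is the form stated in \cite[Theorem 4.3]{Amri}. The factor $\log(\cQ(x+\varsigma T))$ appearing there, with a constant $\varsigma>0$ depending on the group, has the same order as ours.
\end{rem}

\begin{cor}[{\cite[Theorem 4.1]{Amri}}]
Assume the hypotheses of Theorem \ref{main} with $K=F$ and $q>0$. For every $x\ge3$,
$$
\#\{N\p\le x:\tilde g_\p\in\Omega\}=\mu(\Omega)\pi_F(x)+O\Bigl(C_{\partial\Omega}\frac{x^{1-\kappa/2}(\log Nx)^\kappa}{(\log x)^{1-\kappa}}\Bigr).
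$$
\end{cor}

\begin{proof}
Here $\log\cQ x\asymp\log Nx$, so the error term has the order of $C_{\partial\Omega}Y^{-\kappa}x/\log x$. If $Y\ge1$, apply Theorem \ref{main}(ii). If $Y<1$, the bound $\pi_F(x)\ll x/\log x$ suffices.
\end{proof}

\begin{rem}
Counting also the good primes above $\ell$, as in \cite{Amri}, changes the left side by at most $n_F$. For $q=0$, the choice $T=x$ in Theorem \ref{main}(i) gives the error term $O(C_{\partial\Omega}\,x^{1/2}(\log Nx)\log x)$ of \cite[Remark 4.1]{Amri}.
\end{rem}

\subsection{Prime-dependent regions}

We finish with the variant that Amri applies to Murty's conjecture on rational Fourier coefficients. It follows from \eqref{basic} by his subdivision argument.

\begin{thm}[{\cite[Theorem 4.4]{Amri}}]
Keep the hypotheses of Theorem \ref{main} on $\A$, $K$ and $\cl$. Let $(\Omega_u)_{u\in\mathcal I}$ be an increasing family of $q$-admissible sets indexed by an interval $\mathcal I$. Suppose that $C_{\partial\Omega_u}\le C$ for all $u$, and that $\mu(\Omega_v\setminus\Omega_u)\le L(v-u)$ for $u\le v$. Let $X\ge3$, and let $\varepsilon\colon[X,2X]\to\mathcal I$ be Lipschitz with constant at most $V_X/X$. Then, for every $T\ge1$ and every integer $R\ge1$,
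\begin{multline*}
\sum_{X<N\p\le2X}\Bigl(\one_{\Omega_{\varepsilon(N\p)}}(\tilde g_\p)\one_\cl(\sigma_\p)-\gamma\mu(\Omega_{\varepsilon(N\p)})\Bigr)\\
\ll\frac{\gamma X}{\log X}\Bigl(\frac C{T^{d-q}}+\frac{LV_X}R\Bigr)
+R\,C^{1/2}\An{\one_\cl}\Psi_q(T)X^{1/2}\log\bigl(\cQ(X+T)\bigr).
\end{multline*}
\end{thm}

\begin{proof}
Cut $(X,2X]$ into $R$ intervals of equal length, open on the left. On the closure of one of them, let $u$ and $v$ be the minimum and maximum of $\varepsilon$. For $N\p$ in this interval we have $\Omega_u\subseteq\Omega_{\varepsilon(N\p)}\subseteq\Omega_v$, and $\mu(\Omega_v\setminus\Omega_u)\le LV_X/R$. So the summand at $\p$ is at most the summand of \eqref{basic} for $\Omega_v$ plus $\gamma LV_X/R$, and at least the summand for $\Omega_u$ minus $\gamma LV_X/R$. Apply \eqref{basic} to these two sets and add over the $R$ intervals, which contain $O(X/\log X)$ primes in all.
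\end{proof}

\begin{thebibliography}{99}

\bibitem{Amri} M. A. Amri, \emph{Effective Chebotarev-Sato-Tate distribution for abelian varieties with applications}, arXiv:2610.36464 (2026).

\bibitem{Bellaiche} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 579--632.

\bibitem{BFK} A. Bucur, F. Fit\'e and K. S. Kedlaya, \emph{Effective Sato--Tate conjecture for abelian varieties and applications}, J. Eur. Math. Soc. \textbf{26} (2024), 1713--1746.

\bibitem{BK} A. Bucur and K. S. Kedlaya, \emph{An application of the effective Sato--Tate conjecture}, Contemp. Math. \textbf{663} (2016), 45--56.

\bibitem{CC} V. Cantoral-Farf\'an and J. Commelin, \emph{The Mumford--Tate conjecture implies the algebraic Sato--Tate conjecture of Banaszak and Kedlaya}, Indiana Univ. Math. J. \textbf{71} (2022), 2595--2603.

\bibitem{CGT} L. Colzani, G. Gigante and G. Travaglini, \emph{Trigonometric approximation and a general form of the Erd\H{o}s Tur\'an inequality}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1101--1123.

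\bibitem{EK} Y. El Kaouni, \emph{Beurling-Selberg approximation on Riemannian manifolds and effective Sato-Tate equidistribution for moving families}, arXiv:2610.42022 (2026).

\bibitem{Eymard} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FLX} L. Fu, Y.-K. Lau and P. Xi, \emph{An effective Deligne's equidistribution theorem}, arXiv:2406.09633 (2024).

\bibitem{Hormander} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Katznelson} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977, 409--464.

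\bibitem{MMS} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem{Murty} V. K. Murty, \emph{Explicit formulae and the Lang--Trotter conjecture}, Rocky Mountain J. Math. \textbf{15} (1985), 535--551.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem{Ulmer} D. Ulmer, \emph{Conductors of $\ell$-adic representations}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2291--2299.

\end{thebibliography}
\end{document}
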